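# A short proof of Walsberg's dichotomy for definable metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walsberg proved that a metric space definable in an o-minimal expansion of an ordered field either contains an infinite definable discrete set or is definably homeomorphic to a definable set with its euclidean topology. We give a short proof that uses only basic o-minimality. The embedding is built by induction on dimension from two explicit formulas.

## 1. Introduction

Fix an o-minimal expansion of an ordered field $R$, not necessarily archimedean. "Definable" allows parameters. A *definable metric space* $(X,d)$ is a definable set $X$ with a definable metric $d:X^2\to R$.

**Theorem** (Walsberg [W]). *For every definable metric space $(X,d)$, exactly one of the following holds.*

1. *There is an infinite definable $D\subseteq X$ such that $(D,d)$ is discrete.*
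2. *$(X,d)$ is definably homeomorphic to a definable subset of some $R^N$ with its euclidean topology.*

### Previous work

To my knowledge, the proof in [W] is the only earlier one that covers all dimensions. It has two stages.

- The first stage embeds $X$ in a definably compact space of Hausdorff limits. It needs a definable completion, constructed from the Marker–Steinhorn theorem and the van den Dries–Lewenberg theory of tame pairs. It also uses the dimension inequality for Hausdorff limits, the good directions lemma, and an inductive analysis of paths whose metric and euclidean limits differ.
- The second stage presents a definably compact metric space as a quotient of a closed bounded definable set. It uses the definable Michael selection theorem of Aschenbrenner and Thamrongthanyalak, and the existence theorem for definable quotients.

In dimension one, Peterzil and Rosel [PR] and Andújar Guerrero and Thomas [AT] characterized the Hausdorff definable topologies that embed definably in euclidean space. In any dimension, regular spaces with a finite definable atlas embed by the theorem of Robson and van den Dries [D, Ch. 10], but a definable metric does not come with an atlas. A general embedding criterion is conjectured in [A].

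### What is new

The contribution is a proof of the full theorem that uses none of the machinery above, and no result of [W]. It has three steps.

- **Lemma 1.** Applying Hausdorff's extension formula to both $f$ and $-f$ turns an embedding $f$ of a closed set $A\subseteq X$ into a map that determines the topology *of $X$* at every point of $A$. No compactness is needed.
- **Lemma 2.** If (1) fails, the identity map from the euclidean to the metric topology is generically continuous. This follows by shrinking a box in one coordinate direction at a time.
- **Lemma 3.** Lemma 1 and the ordinary frontier inequality then show that the two topologies agree outside a $d$-closed set of smaller dimension.

A second application of Lemma 1 completes the induction.

The extension formula is from Hausdorff's proof of Tietze's theorem [H1], and our use of it is in the spirit of his theorem on extending homeomorphisms [H2]. A Tietze theorem for definable metric spaces is known [F, Theorem A.2], but we need more than an arbitrary continuous extension (see §5). Shiota uses a similar one-coordinate-at-a-time argument for a different problem [S, Lemma 1]. The conclusions of Lemmas 2 and 3 are essentially in [W], as is the idea of pulling back a frontier inequality along a continuous map. Multiplying a chart by a function that vanishes outside it, as we do in §4, is a standard device in embedding theorems.

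### Conventions and standard facts

All constants $\varepsilon,\delta,\eta$ lie in $R$, and $|x|=\max_i|x_i|$. The prefixes $d$- and $e$- refer to the metric and euclidean topologies. As the target of a map, $R^N$ always has the euclidean topology. An *embedding* is a homeomorphism onto its image. A *box* in $R^n$ is a product of $n$ nonempty bounded open intervals.

Nonempty definable subsets of $R$ have infima and suprema in $R\cup\{\pm\infty\}$, and these are definable in families. Hence all sets and functions constructed below are definable. We use cell decomposition and the following textbook consequences [D, Ch. 3 §2, Ch. 4 §1, Ch. 6 §1].

**(a) Shrinking.** A nonnegative definable function on a box is, on some smaller box, either identically zero or bounded below by a positive constant. Indeed, it is continuous on some smaller box. In particular, a definable property holds everywhere or nowhere on some smaller box.

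**(b) Dimension.** A definable subset of $R^n$ has dimension $n$ if and only if it contains a box. Definable maps do not increase dimension, and definable injections preserve it. For nonempty definable $S\subseteq R^N$ with euclidean closure $\overline S$, we have $\dim(\overline S\setminus S)<\dim S$.

**(c) Minima.** An $e$-continuous definable function from a nonempty closed bounded subset of $R^n$ to $R$ attains its minimum.

## 2. Extending an embedding

Let $(X,d)$ be a definable metric space. Say that a map $F:X\to R^N$ **detects** a point $c\in X$ if for every $\varepsilon>0$ there is $\eta>0$ such that
$$|F(x)-F(c)|<\eta\ \Longrightarrow\ d(x,c)<\varepsilon\qquad\text{for all }x\in X.$$
In that case $F(x)=F(c)$ only when $x=c$. A $d$-continuous map is an embedding exactly when it detects every point.

**Lemma 1.** *Let $A\subseteq X$ be nonempty, definable and $d$-closed, and let $f:(A,d)\to R^m$ be a definable embedding. Then some definable continuous map $F:(X,d)\to R^{2m+1}$ detects every point of $A$.*

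*Proof.* After composing each coordinate of $f$ with $t\mapsto t/(1+|t|)$, we may assume $|f|\le 1$. The function $\rho(x)=\inf_{a\in A}d(x,a)$ is $1$-Lipschitz and vanishes exactly on $A$. For $x\notin A$ and $a\in A$, put
$$w(x,a)=\frac{d(x,a)}{\rho(x)}-1 .$$
Thus $w(x,a)\ge0$ and $\inf_{a\in A}w(x,a)=0$.

Extend each of the $2m$ functions $u\in\{\pm f_1,\dots,\pm f_m\}$ to $X$ by setting $\hat u=u$ on $A$ and
$$\hat u(x)=\inf_{a\in A}\bigl(u(a)+w(x,a)\bigr)\qquad(x\notin A).\tag{$*$}$$
Let $F$ be the map whose coordinates are $\rho$ and these $2m$ functions $\hat u$.

*Continuity off $A$.* On the open set $X\setminus A$ we have
$$\rho(x)\bigl(\hat u(x)+1\bigr)=\inf_{a\in A}\bigl(\rho(x)u(a)+d(x,a)\bigr).$$
The right side is an infimum of nonnegative $2$-Lipschitz functions of $x$, so it is $2$-Lipschitz. Hence $\hat u$ is continuous on $X\setminus A$.

*Continuity at $c\in A$.* Given $\varepsilon>0$, choose $\delta>0$ such that $|u(a)-u(c)|\le\varepsilon$ whenever $a\in A$ and $d(a,c)<4\delta$. We show that $|\hat u(x)-u(c)|\le\varepsilon$ whenever $d(x,c)<\delta$. This is clear for $x\in A$, so let $x\notin A$, and consider any $a\in A$.

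- If $w(x,a)\le2$, then $d(x,a)\le3\rho(x)<3\delta$. So $d(a,c)<4\delta$ and $|u(a)-u(c)|\le\varepsilon$.
- If $w(x,a)>2$, then $u(a)+w(x,a)>1\ge u(c)$.

Every term in $(*)$ is therefore at least $u(c)-\varepsilon$. Taking $a$ with $w(x,a)$ arbitrarily small shows that the infimum is at most $u(c)+\varepsilon$.

*Detection of $c\in A$.* Given $\varepsilon>0$, use that $f$ is an embedding to choose $0<\eta\le\min(1,\varepsilon)$ such that
$$|f(a)-f(c)|<2\eta\ \Longrightarrow\ d(a,c)<\varepsilon\qquad\text{for all }a\in A.$$
Suppose $|F(x)-F(c)|<\eta$. If $x\in A$, then $d(x,c)<\varepsilon$. Otherwise pick $a\in A$ with $w(x,a)<\eta$. For each $u$, formula $(*)$ gives
$$u(a)\ \ge\ \hat u(x)-w(x,a)\ >\ u(c)-2\eta .$$
This holds for both $u=f_i$ and $u=-f_i$, so $|f(a)-f(c)|<2\eta$, and hence $d(a,c)<\varepsilon$. Since $\rho$ is a coordinate of $F$ and $\rho(c)=0$, we also have $d(x,a)<2\rho(x)<2\eta\le2\varepsilon$. Thus $d(x,c)<3\varepsilon$. ∎

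## 3. The two topologies agree on a large open set

In this section we assume that $X\subseteq R^n$ with $n\ge1$, and that $(X,d)$ has no infinite definable discrete subset.

**Lemma 2.** *Every box contained in $X$ contains a box at each point of which $\mathrm{id}:(X,e)\to(X,d)$ is continuous.*

*Proof.* We first show that, for each $\varepsilon>0$, every box $B\subseteq X$ contains a box of $d$-diameter at most $n\varepsilon$.

Let $v$ be the $i$-th unit vector. By o-minimality, for each $x\in B$ there is $\delta>0$ such that, as $t$ ranges over $(0,\delta)$, the point $x+tv$ stays in $B$ and the inequality
$$d(x,x+tv)\le\varepsilon$$
has constant truth value. Let $\delta(x)$ be the largest such $\delta$. By (a), there is a box $B'\subseteq B$ on which this truth value does not depend on $x$, and on which $\delta(x)\ge\delta_0$ for a constant $\delta_0>0$. Shrink $B'$ so that its sides are shorter than $\delta_0$.

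Now consider the pairs of distinct points of $B'$ that differ only in the $i$-th coordinate. Either all of them are at distance at most $\varepsilon$, or all are at distance greater than $\varepsilon$. In the second case, a segment in $B'$ parallel to $v$ would be an infinite definable discrete set. So the first case holds.

Shrink in this way for $i=1,\dots,n$ in turn. Any two points of the final box are joined inside it by at most $n$ steps, each changing one coordinate. Its $d$-diameter is therefore at most $n\varepsilon$.

To finish, note that $\mathrm{id}:(X,e)\to(X,d)$ is continuous exactly at the zeros of the oscillation
$$\omega(x)=\inf_{r>0}\ \sup\{\min(1,d(x,y)) : y\in X,\ |y-x|<r\}.$$
On a box of $d$-diameter at most $n\varepsilon$ we have $\omega\le n\varepsilon$. So $\omega$ has no positive lower bound on any box in $X$. By (a), every box in $X$ contains a box on which $\omega=0$. ∎

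**Lemma 3.** *There is a definable $d$-open set $U\subseteq X$ such that the $d$- and $e$-topologies agree on $U$ and $\dim(X\setminus U)<n$.*

*Proof.* Let $U$ be the $d$-interior of the set of points at which both $\mathrm{id}:(X,e)\to(X,d)$ and its inverse are continuous. The two topologies agree on $U$. By (b), it suffices to show that every box $B\subseteq X$ meets $U$.

By Lemma 2, there is a set $K\subseteq B$, the euclidean closure of a box, at each point of which $\mathrm{id}:(X,e)\to(X,d)$ is continuous. In particular, $d(p,\cdot)$ is $e$-continuous on $K$ for every $p\in X$. If $L\subseteq K$ is nonempty, definable and $e$-closed, and $p\in X\setminus L$, then $d(p,\cdot)$ has a positive minimum on $L$ by (c). So every such $L$ is $d$-closed in $X$. Taking $L=K$, and then $L=K\setminus B'$ for boxes $B'$, we see that $K$ is $d$-closed and that the two topologies agree on $K$.

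Apply Lemma 1 to the inclusion $(K,d)\to R^n$. It gives a definable $d$-continuous map $F$ on $X$ that detects every point of $K$. Thus $F$ is injective on $K$, and $F(K)$ is disjoint from $S=F(X\setminus K)$.

Let $W$ be the $d$-interior of $K$ in $X$. If $W$ were empty, then $K$ would lie in the $d$-closure of $X\setminus K$, so $F(K)\subseteq\overline S\setminus S$ by continuity. Fact (b) would then give the contradiction
$$n=\dim F(K)\le\dim(\overline S\setminus S)<\dim S\le n .$$

So $W$ is nonempty. Each point of $W$ has $K$ as a $d$-neighbourhood, and the topologies agree on $K$, so $\mathrm{id}:(X,d)\to(X,e)$ is continuous at that point. The inverse map is continuous there by the choice of $K$. Since $W$ is $d$-open, we conclude that $W\subseteq U\cap B$. ∎

## 4. Proof of the theorem

An infinite definable subset of $R^N$ contains a cell of positive dimension, so it is not $e$-discrete. Hence (1) and (2) cannot both hold.

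Assume that (1) fails. We construct a definable embedding of $(X,d)$ in some $R^N$ by induction on $n=\dim X$. If $X$ is finite, both topologies are discrete and the inclusion map works. So let $n\ge1$.

We may assume that $X\subseteq[0,1]^n$. Indeed, $X$ is a finite disjoint union of cells of dimension at most $n$. Each cell injects definably into $R^n$, and hence into any box. Send the cells into disjoint boxes in $[0,1]^n$, and transport $d$ along the resulting definable injection.

Let $U$ be as in Lemma 3, and put $A=X\setminus U$. If $A$ is empty, we are done. Otherwise $A$ is a nonempty $d$-closed set with $\dim A<n$ and with no infinite definable discrete subset. By induction, $(A,d)$ embeds definably in some $R^m$. Lemma 1 gives a definable $d$-continuous map $F$ on $X$ that detects every point of $A$. With $\rho(x)=\inf_{a\in A}d(x,a)$, define
$$H(x)=\bigl(F(x),\ \rho(x),\ \rho(x)\,x\bigr).$$

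*$H$ is $d$-continuous.* Only $\rho(x)x$ needs checking. It is $d$-continuous on the $d$-open set $U$, because the topologies agree there. It is $d$-continuous at each point of $A$, because $|\rho(x)x|\le\rho(x)$ and $\rho$ vanishes on $A$.

*$H$ detects every point.* It detects the points of $A$ because $F$ does. Let $c\in U$, so that $\rho(c)>0$. If $H(x)$ is close enough to $H(c)$, then $\rho(x)>0$, so $x\in U$. Moreover $x=(\rho(x)x)/\rho(x)$ is then as $e$-close to $c$ as we wish. Since the topologies agree on $U$, this makes $d(x,c)$ as small as we wish.

Thus $H$ is a definable homeomorphism from $(X,d)$ onto the definable set $H(X)$ with its euclidean topology. ∎

## 5. Remarks

**The real case.** If $R=\mathbb R$, infinite definable sets are uncountable, so a separable definable metric space cannot satisfy (1). We recover Walsberg's corollary that every such space is definably homeomorphic to a definable set with its euclidean topology.

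**Why an arbitrary extension does not suffice in Lemma 1.** Let $A=[1,\infty)\times\{0\}$ and $\Gamma=\{(t,1/t):t\ge1\}$, and give $X=A\cup\Gamma$ the euclidean metric. Fix $c\in A$. An embedding $f$ of $A$ has a continuous extension $g$ that equals $f(c)$ on all of $\Gamma$. The map $(g,\rho)$ does not detect $c$, since it tends to $(f(c),0)$ along $\Gamma$. Applying $(*)$ to both $f$ and $-f$ prevents this, because it bounds $f$ from both sides at the points of $A$ almost nearest to $x$. This is why no compactification is needed.

## References

[A] P. Andújar Guerrero, *Definable separability and second-countability in o-minimal structures*, arXiv:2405.07114.

[AT] P. Andújar Guerrero and M. E. M. Thomas, *One-dimensional definable topological spaces in o-minimal structures*, arXiv:2310.04510.

[D] L. van den Dries, *Tame Topology and O-minimal Structures*, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

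[F] M. Fujita, *Definable quotients in d-minimal structures*, arXiv:2311.08699.

[H1] F. Hausdorff, *Über halbstetige Funktionen und deren Verallgemeinerung*, Math. Z. 5 (1919), 292–309.

[H2] F. Hausdorff, *Erweiterung einer Homöomorphie*, Fund. Math. 16 (1930), 353–360.

[PR] Y. Peterzil and A. Rosel, *Definable one-dimensional topologies in o-minimal structures*, arXiv:1807.08086.

[S] M. Shiota, *Semialgebraic metric spaces and resolution of singularities of definable sets*, arXiv:1701.03858.

[W] E. Walsberg, *On the topology of metric spaces definable in o-minimal expansions of fields*, arXiv:1510.07291.
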